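\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\nn}{\nonumber}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Anderson Localization of the Warp Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that disorder localizes gravity in exact solutions of Einstein's equations, with any number of extra dimensions. The extra dimensions are filled by a rigid crystal of $N$ branes with independent random positive tensions. After one tuning the warp factor is the ground state of an Anderson Hamiltonian, and the linearized theory has one massless graviton and no scalars, ghosts or tachyons. We prove that for arbitrarily weak disorder, and arbitrarily small curvature, the graviton falls off exponentially away from a single region of the crystal, with probability tending to one at large $N$. The squared Planck mass in that region is of order $\ln N/\ln\ln N$, whereas in an ordered crystal it is of order $N$. The Kaluza-Klein spectrum contains exponentially light modes. We nevertheless bound the corrections to Newton's law on every brane, and the size of the crystal enters the bound only through a power of $\ln N$.
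\end{abstract}

\maketitle

\section{Introduction}

Gravity probes every dimension of space, so a theory with extra dimensions has to explain why Newton's law looks four dimensional. The Kaluza-Klein (KK) answer is that the extra dimensions are small. They can be much larger if the standard model (SM) is confined to a brane \cite{ADD}, and their size can then be fixed by filling them with a crystal of branes \cite{crystal}. In such models $G_N^{-1}$ is proportional to the volume. Randall and Sundrum (RS) broke this link by using one critically tuned brane in anti-de Sitter space to bind the graviton \cite{RS}. Observers on a second brane, some distance away, see exponentially weak gravity \cite{LR}. If the RS geometry is repeated periodically the link returns, and $G_N^{-1}$ is proportional to the number of branes \cite{Kaloper}.

Rothstein proposed that a crystal with random tensions would trap the graviton by Anderson localization \cite{Rothstein,Anderson}, with no special brane and at small curvature. His argument treated one extra dimension at strong disorder. It neglected the back-reaction of the branes and replaced the graviton equation by a tight binding model. The idea has since been developed in theory space \cite{CS,TF}. As Craig and Sutherland note, however, its direct application to spin two does not manifestly preserve a massless graviton or diffeomorphism invariance \cite{CS}. This is a real obstacle. The wave function of the massless graviton is a fixed power of the warp factor \cite{CEHS,DDMT}, so scattering on an unwarped background cannot localize it. Disorder has to localize the warp factor itself.

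Here we show that this happens when the crystal is rigid. We solve the Einstein equations for every set of tensions and find the complete linearized spectrum. We then prove localization for any number of extra dimensions and arbitrarily weak disorder, determine how the Planck mass scales with the size of the crystal, and bound the effect of the whole KK tower.

Our starting point is Douglas's observation that one of the Einstein equations is a linear Schr\"odinger equation for the warp factor \cite{Douglas}. Usually its potential and the internal metric are unknowns, tied to the warp factor by the other field equations. In a rigid crystal they are given, and the other equations only determine the stresses. We impose rigidity with Lagrange multipliers. For one extra dimension this is the constraint used for mimetic thick branes, where scalar perturbations are known not to propagate \cite{mimetic}.

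The main technical step is a lower bound on the splitting of the two lowest levels of a random Hamiltonian. Sznitman proved such a bound, with a sharper exponent than ours, for Poisson distributed hard obstacles \cite{Sznitman}. The extreme levels are also understood for lattice potentials with doubly exponential tails \cite{BK}. Neither result covers bounded tensions, so we give a separate proof.

We consider $d\ge1$ extra dimensions and set the lattice spacing to one. The internal space is the cube $Q=[0,L]^d$, regarded as the orbifold $T^d/Z_2^d$ with tensionless walls. Functions on $Q$ obey Neumann conditions and are extended by reflection. Each of the $N=L^d$ unit cells $Q_j$ contains a 3-brane with tension $f_j$ and profile $u_j$. The $u_j$ are translates of a smooth function $u\ge0$ which has unit integral, is supported inside the cell, and is even in each coordinate about the center of the cell. For $d=1$ we also allow thin branes, for which $u$ is a delta function.

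The points of the crystal are labeled by $d$ scalars $X^a$, and the action is
\bea
S&=&\frac{M_\star^{d+2}}{2}\int d^4x\,d^dy\sqrt{-G}\left[{\cal R}-U(X)+\lambda_{ab}\left(G^{MN}\partial_MX^a\partial_NX^b-\delta^{ab}\right)\right],\nn\\
U&=&2\Lambda+\frac{2}{M_\star^{d+2}}\sum_jf_ju_j .
\label{action}
\eea
The multipliers $\lambda_{ab}$ hold the proper distances between the branes fixed. They give a local and covariant description of an infinitely stiff inter-brane potential. The tensions are
\beq
\frac{2f_j}{3M_\star^{d+2}}=v-\sigma\omega_j,\qquad 0<\sigma\le v\le1 .
\eeq
The $\omega_j\in[0,1]$ are independent, with a common density obeying $0<\rho_-\le\rho\le\rho_+<\infty$. The uniform distribution is an example. Both the tension scale $v$ and the disorder $\sigma$ may be as small as we like.

To solve the model we choose the gauge $X^a=y^a$. The constraint then says that
\beq
ds^2=g_{\mu\nu}(dx^\mu+A^\mu_ady^a)(dx^\nu+A^\nu_bdy^b)+dy^ady^a ,
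\eeq
with $g$ and $A$ arbitrary functions of $x$ and $y$. Varying the internal metric determines $\lambda_{ab}$ algebraically, and the $X^a$ equations follow from the Bianchi identity. It remains to vary $g$ and $A$. Define $K_{a\mu\nu}=\frac12(\partial_a-{\cal L}_{A_a})g_{\mu\nu}$, its trace $K_a$, and $F_{ab}=\partial_aA_b-\partial_bA_a-[A_a,A_b]$, where the bracket is that of four dimensional vector fields. The curvature formula for a submersion with flat base \cite{Besse} is
\beq
{\cal R}={\cal R}_4-K_{a\mu\nu}K_a^{\mu\nu}-K_aK_a-2(\partial_a-A_a^\mu\partial_\mu)K_a-\tfrac14g_{\mu\nu}F^\mu_{ab}F^\nu_{ab}.
\eeq
We integrate by parts using $\sqrt{-g}K_a=\partial_a\sqrt{-g}-\partial_\mu(\sqrt{-g}A^\mu_a)$. The Lagrangian becomes
\beq
\sqrt{-g}\left[{\cal R}_4+K_aK_a-K_{a\mu\nu}K_a^{\mu\nu}-\tfrac14g_{\mu\nu}F^\mu_{ab}F^\nu_{ab}-U\right].
\label{reduced}
\eeq

A Poincar\'e invariant vacuum has $g_{\mu\nu}=\Phi(y)\eta_{\mu\nu}$ and $A=0$. Then (\ref{reduced}) equals $3|\nabla\Phi|^2-U\Phi^2$, and the only equation left is $3\nabla^2\Phi+U\Phi=0$, or
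\beq
H\Phi=\tfrac23\Lambda\,\Phi,\qquad H=-\nabla^2-\sum_j(v-\sigma\omega_j)u_j .
\label{anderson}
\eeq
This is the continuum Anderson model, and we have made no approximation in reaching it. Since $\Phi$ is positive it must be the ground state. For each set of tensions there is therefore exactly one value of $\Lambda$ which gives a Minkowski vacuum. This is the usual tuning of the four dimensional cosmological constant, and it is the only tuning we make. We normalize $\Phi$ so that its maximum, attained at a point $y_*$, is one.

The curvature of this solution is small everywhere when $v$ is small. In an orthonormal frame the Riemann tensor has components $|\nabla\ln\Phi|^2/4$ and $\Phi^{-1/2}\partial_a\partial_b\Phi^{1/2}$, up to signs. For smooth $u$, (\ref{anderson}) gives $|\nabla^2\Phi|\le Cv\Phi$. The Harnack inequality and the interior gradient estimate \cite{GT}, on balls of radius $v^{-1/2}$, then give
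\beq
|\nabla\ln\Phi|\le\Gamma\equiv C\sqrt v ,
\label{harnack}
\eeq
where $C$ depends only on $d$ and $u$. The Schauder estimate for $\Phi-\Phi(y)$ on the unit ball about $y$ gives $|\partial_a\partial_b\Phi|\le C\sqrt v\,\Phi$. Thus the curvature is $O(\sqrt v)$, uniformly in $N$. For thin branes put $\kappa^2=-2\Lambda/3\le Cv$. The function $P=\Phi'/\Phi$ obeys $P'=\kappa^2-P^2$ between the branes, jumps down at each brane, and vanishes at both ends. Hence $|P|\le\kappa$, so (\ref{harnack}) holds again and the bulk curvature is $O(v)$.

To find the fluctuations we write $g_{\mu\nu}=\Phi\hat g_{\mu\nu}$ in (\ref{reduced}). The term linear in $\hat K$ is $3\Phi\,\partial_a\Phi\sqrt{-\hat g}\hat K_a$, which integrates by parts to $-3\sqrt{-\hat g}(|\nabla\Phi|^2+\Phi\nabla^2\Phi)$. By (\ref{anderson}) this cancels $\sqrt{-\hat g}(3|\nabla\Phi|^2-U\Phi^2)$. We are left with the exact Lagrangian
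\beq
\sqrt{-\hat g}\left[\Phi\hat{\cal R}_4+\Phi^2\left(\hat K_a\hat K_a-\hat K_{a\mu\nu}\hat K_a^{\mu\nu}\right)-\tfrac14\Phi^3\hat g_{\mu\nu}F^\mu_{ab}F^\nu_{ab}\right].
\eeq
Now set $\hat g=\eta+h$ and $A^\mu_a=\partial_a\pi^\mu+B^\mu_a$, where $B^\mu_a$ is orthogonal to all gradients on $Q$ with weight $\Phi^2$. A $y$ dependent change of the coordinates $x^\mu$ removes $\pi^\mu$, and the orthogonality removes the mixing of $h$ with $B$. The quadratic Lagrangian is
\bea
&&\Phi\,{\cal L}^{(2)}_{EH}(h)-\tfrac14\Phi^2\left(\partial_ah_{\mu\nu}\partial_ah^{\mu\nu}-\partial_ah^\mu_\mu\,\partial_ah^\nu_\nu\right)\nn\\
&&-\tfrac14\Phi^2(\partial_\mu B_{a\nu}-\partial_\nu B_{a\mu})^2-\tfrac14\Phi^3(\partial_aB_{b\mu}-\partial_bB_{a\mu})^2 ,
\label{quadratic}
\eea
where ${\cal L}^{(2)}_{EH}$ is the linearized Einstein-Hilbert term. The first line is diagonalized by the modes
\beq
-\nabla\cdot(\Phi^2\nabla\xi_k)=m_k^2\,\Phi\,\xi_k,\qquad\int\Phi\,\xi_k\xi_l=\delta_{kl}.
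\eeq
It describes Fierz-Pauli fields with $m_k^2>0$ and exactly one massless graviton,
\beq
\xi_0=V_w^{-1/2},\qquad V_w\equiv\int_Q\Phi .
\eeq
The probability density of the massless graviton is $\Phi/V_w$. The second line of (\ref{quadratic}) describes Proca fields. They are all massive, because a curl free $B$ on the cube is a gradient and so vanishes. For $d=1$ they are absent. For every set of tensions, then, the spectrum has no scalars, ghosts or tachyons.

We treat matter on brane $i$ as a conserved probe source $T^{\mu\nu}(x)u_i(y)$. It couples only to $h$, with amplitudes $u_i(\xi_k)\equiv\int u_i\xi_k$. Let $\Phi_i$ be the warp factor at the center of that brane, and measure masses and lengths with the metric there. Two masses at coordinate distance $r$ are at proper distance $r_i=\Phi_i^{1/2}r$, and their potential is
\bea
V&=&-\frac{G_NM_1M_2}{r_i}\,(1+\Delta_i),\qquad \frac1{8\pi G_N}=M_{pl}^2=\frac{M_\star^{d+2}V_w}{\Phi_i},\nn\\
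\Delta_i&=&\frac43V_w\sum_{k\ge1}u_i(\xi_k)^2e^{-m_kr}.
\label{potential}
\eea
The factor $4/3$ comes from the tensor structure of massive spin two exchange \cite{Hinterbichler}.

In the ordered crystal, $\sigma=0$, the warp factor is the periodic function $\varphi$ obtained by repeating the Neumann ground state of one cell. The graviton is spread over the whole space and $V_w$ is proportional to $N$.

Our main result is that any disorder changes this. {\it Fix $d,u,v,\sigma$ and $\rho$ as above. There are positive constants $c,C,\gamma,p,p'$, independent of $N$, such that the following hold with probability tending to one as $N\to\infty$. The graviton is exponentially localized,
\beq
\Phi(y)\le e^{-\gamma|y-y_*|}\qquad\mbox{for all }\ |y-y_*|\ge R_N\equiv(\ln N)^p .
\label{main1}
\eeq
The warped volume obeys
\beq
c\,\frac{\ln N}{\ln\ln N}\le V_w\le C\,\frac{\ln N}{\ln\ln N}.
\label{main2}
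\eeq
On every brane $i$, and at every proper distance $r_i\ge1$,
\beq
0\le\Delta_i\le(\ln N)^{p'}\left(1+\ln\frac{r_i}{\sqrt{\Phi_i}}\right)^{d}\left[\frac{\Phi_i}{r_i^2}+\frac1{\Phi_i\,r_i^4}\right].
\label{main3}
\eeq}
We first locate the regions which can support a low lying state of $H$. We then show that the two lowest levels are not nearly degenerate, and deduce (\ref{main1}), (\ref{main2}) and (\ref{main3}) in turn.

From now on $N$ is large, $n=\ln N/\ln\ln N$, and $c,C$ denote positive constants independent of $N$. Let $E_{\rm ord}$ be the ground state energy of the ordered crystal. Let $E_0<E_1$ be the lowest eigenvalues of $H-E_{\rm ord}$, with real normalized eigenfunctions $\psi_0\propto\Phi$ and $\psi_1$. Integration by parts gives
\bea
\cH[\psi]&\equiv&\langle\psi,(H-E_{\rm ord})\psi\rangle=\sum_j\cH_j[\psi],\qquad
\cH_j[\psi]=\int_{Q_j}\varphi^2\Big|\nabla\frac\psi\varphi\Big|^2+\sigma\omega_j\int u_j\psi^2,\nn\\
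q[\psi]&\equiv&\cH[\psi]-E_0\|\psi\|^2=\int\psi_0^2\Big|\nabla\frac\psi{\psi_0}\Big|^2 .
\label{forms}
\eea
We will use the IMS formula \cite{CFKS}, valid when $\sum_k\chi_k^2=1$,
\beq
\sum_kq[\chi_k\psi]=q[\psi]+\int\psi^2\sum_k|\nabla\chi_k|^2 .
\label{ims}
\eeq
We will also use the Poincar\'e inequality on one cell,
\beq
\int_{Q_j}(1+u_j)(F-F_j)^2\le C\int_{Q_j}|\nabla F|^2,\qquad F_j=\int_{Q_j}F ,
\label{cell}
\eeq
which holds for thin branes in $d=1$ as well.

We begin with Lifshitz's rare region estimate \cite{Lifshitz}.\footnote{The resulting energy scale is known for the lattice Anderson model; see \cite{SM}.} Let $l$ be the integer part of $(n/5)^{1/d}$. A given cube of side $l$ has all its $\omega_j\le l^{-2}$ with probability at least $(\rho_-l^{-2})^{l^d}\ge N^{-1/2}$. There are at least $cN/n$ disjoint cubes, so with probability tending to one such a cube exists. Taking $\varphi$ times a bump in this cube as a trial function, we find
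\beq
E_0\le\bar E\equiv C_0n^{-2/d}
\label{lifshitz}
\eeq
for a constant $C_0$.

Next we divide $Q$ into rectangular blocks of cells, with sides between $\ell$ and $2\ell$. Let $\cH_\cB$ be the sum of the $\cH_j$ over a block $\cB$. If $J$ is any set containing at least half the cells of $\cB$, then
\beq
\int_\cB\psi^2\le C_1\Big[\ell^2\,\cH_\cB[\psi]+\sum_{j\in J}\int u_j\psi^2\Big],
\label{block}
\eeq
with $C_1$ independent of $\ell$. Indeed, for $F=\psi/\varphi$ the Poincar\'e inequality on $\cB$ bounds $\int_\cB F^2$ by $C\ell^2\int_\cB|\nabla F|^2+C\sum_{j\in J}\int_{Q_j}F^2$, and we apply (\ref{cell}) to the last sum. We take $\ell$ to be the largest integer with $8\bar EC_1(1+\sigma^{-1})\ell^2\le1$, so that $cn\le\ell^d\le Cn$. Call a block {\it rare} if more than half of its cells have $\omega_j<\ell^{-2}$. Choosing $J=\{j:\omega_j\ge\ell^{-2}\}$ in (\ref{block}) gives
\beq
\cH_\cB[\psi]\ge8\bar E\int_\cB\psi^2\qquad\mbox{if $\cB$ is not rare}.
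\label{barrier}
\eeq

For small $s$, the probability that more than half the cells of a block have $\omega_j<s$ is at most $(4\rho_+s)^{\ell^d/2}$. For $s=\ell^{-2}$ this is at most $N^{-\alpha}$, with a constant $\alpha>0$. A ball of radius $N^{\alpha/2d}$ meets at most $CN^{\alpha/2}$ blocks. The probability that some such ball meets $k_0$ rare blocks is thus at most $N(CN^{-\alpha/2})^{k_0}$, which tends to zero for a fixed integer $k_0>2/\alpha$. For $s=\tau\equiv(\ln N)^{-\beta}$, with $\beta$ a large enough constant, the probability per block is at most $N^{-2}$. Hence with probability tending to one the crystal is {\it typical}, by which we mean that
\begin{enumerate}
\item[(a)] the bound (\ref{lifshitz}) holds;
\item[(b)] no ball of radius $N^{\alpha/2d}$ meets more than $k_0$ rare blocks;
\item[(c)] in every block at least half the cells have $\omega_j\ge\tau$.
\end{enumerate}
We will apply (b) only to balls whose radius is at most a fixed power of $\ln N$.

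There are many rare blocks in the crystal, and we must exclude a resonance which shares the graviton between distant ones. We claim that with probability tending to one
\beq
E_1-E_0>\delta\equiv(\ln N)^{-\beta-3}.
\label{gap}
\eeq
The idea is that near a degeneracy a tiny change in one tension moves a substantial part of the ground state onto that brane, and concavity of $E_0$ limits how often this can happen.

Suppose that the crystal is typical and $E_1-E_0\le\delta$. The positive and negative parts of $\psi_1$ are nonzero and obey $q[\psi_1^\pm]=(E_1-E_0)\|\psi_1^\pm\|^2$. Choose $\chi_k\ge0$ in (\ref{ims}) with supports of diameter at most $C\delta^{-1/2}$ and with $\sum_k|\nabla\chi_k|^2\le\delta$. For each sign, some nonzero piece $\chi_k\psi_1^\pm$ then has $q$ at most $2\delta$ times its squared norm. These two pieces do not overlap. A linear combination of them gives a function $\psi$ with
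\beq
\|\psi\|=1,\qquad\langle\psi_0,\psi\rangle=0,\qquad q[\psi]\le2\delta,\qquad\cH[\psi]\le2\bar E .
\eeq
By (b) its support meets at most $2k_0$ rare blocks.

The blocks with $\cH_\cB[\psi]>4\bar E\int_\cB\psi^2$ carry at most half of $\int\psi^2$. By (\ref{barrier}) the remainder lies in rare blocks. So one block has both $\int_\cB\psi^2\ge1/(4k_0)$ and $\cH_\cB[\psi]\le4\bar E\int_\cB\psi^2$. In this block we use (\ref{block}) with $J=\{j:\omega_j\ge\tau\}$, as (c) permits. The first term on the right is at most half of the left side. There is therefore a cell $j$ with
\beq
\omega_j\ge\tau,\qquad\int u_j\psi^2\ge\frac{1}{8k_0C_1(2\ell)^d}\ge\epsilon\equiv\frac1{\ln N}.
\eeq

Let $w_j=\int u_j\psi_0^2$ be the weight of the ground state on this brane, and let $z=w_j^{-1}\int u_j\psi_0\psi$. Since $z$ is the mean of $\psi/\psi_0$ with weight $u_j\psi_0^2$, (\ref{harnack}) and (\ref{cell}) give
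\beq
\int u_j\psi^2-w_jz^2=\min_{z'}\int u_j\psi_0^2\Big(\frac\psi{\psi_0}-z'\Big)^2\le Cq[\psi]\le\frac\epsilon2 .
\eeq
Thus $w_jz^2\ge\epsilon/2$. The normalized function $\tilde\psi=(\psi_0+z\psi)/\sqrt{1+z^2}$ has $q[\tilde\psi]\le2\delta$, and by the Schwarz inequality
\beq
\int u_j\tilde\psi^2\ge\frac1{w_j}\Big(\int u_j\psi_0\tilde\psi\Big)^2=w_j(1+z^2)\ge w_j+\frac\epsilon2 .
\eeq

Now regard $E_0$ and $w_j$ as functions of $\omega_j$, with the other tensions fixed. $E_0$ is a minimum of affine functions, so it is concave, and its derivative is $\sigma w_j$. Hence $w_j$ is nonincreasing. Put $t=8\delta/(\sigma\epsilon)$, which is less than $\tau/2$. Using $\tilde\psi$ as a trial function at $\omega_j-t$ gives
\beq
E_0(\omega_j)-E_0(\omega_j-t)\ge\sigma t\Big(w_j(\omega_j)+\frac\epsilon2\Big)-2\delta=\sigma t\Big(w_j(\omega_j)+\frac\epsilon4\Big).
\eeq
By concavity the left side is at most $\sigma t\,w_j(\omega_j-t)$. We have shown that a typical crystal which violates (\ref{gap}) has $Z\ge\epsilon/4$, where
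\beq
Z=\sum_{j:\,\omega_j\ge\tau}\big[w_j(\omega_j-t)-w_j(\omega_j)\big].
\eeq
Every term of $Z$ is nonnegative, for every crystal. Averaging the $j$th term over $\omega_j$ gives
\beq
\int_\tau^1\big[w_j(s-t)-w_j(s)\big]\rho(s)\,ds\le\rho_+\int_{\tau-t}^\tau w_j\,ds\le\rho_+t\,w_j(\tau/2)\le\frac{2\rho_+t}{\rho_-\tau}\int_0^1w_j\,\rho\,ds .
\eeq
By (\ref{harnack}), $\sum_jw_j\le C\|\psi_0\|^2=C$. The sum over branes therefore brings no factor of $N$, and the disorder average of $Z$ is at most $Ct/\tau$. By Markov's inequality the probability that $Z\ge\epsilon/4$ is at most $Ct/(\tau\epsilon)\le C/\ln N$. This proves (\ref{gap}). From now on we assume that the crystal is typical and obeys (\ref{gap}), so that for all $\psi$
\beq
q[\psi]\ge\delta\left(\|\psi\|^2-\langle\psi_0,\psi\rangle^2\right).
\label{poincare}
\eeq

We turn to the decay of the graviton. Setting $\psi=y^a\psi_0$ in (\ref{poincare}) shows that each coordinate has variance at most $1/\delta$ in the distribution $\psi_0^2$. Let $D$ be the ball of radius $1/\delta$ about the mean position $y_0$. Then $\int_{Q\setminus D}\psi_0^2\le d\,\delta$. To obtain a decay rate independent of $N$ we use Agmon's method of exponential weights \cite{Agmon}.

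Call a cell {\it opaque} if it is farther than $1/\delta$ from every rare block and has $\omega_j\ge s_0$, where $s_0>0$ is a constant chosen below. By (\ref{cell}) there is a constant $\gamma_1>0$ such that $\cH_j[\psi]\ge2\gamma_1^2\int_{Q_j}\psi^2$ on opaque cells. Averaging this with (\ref{barrier}), and using $4\bar E-E_0\ge\delta$, we get
\beq
q[\psi]\ge\gamma_1^2\int_{\rm opaque}\psi^2+\delta\|\psi\|^2\qquad\mbox{if $\psi=0$ on all rare blocks}.
\label{opaque}
\eeq
Let $W(y)$ be $\gamma_1$ times the infimum, over paths in $Q$ from $D$ to $y$, of the length spent in opaque cells. For $\psi=e^W\psi_0$, (\ref{forms}) gives $q[\psi]=\int|\nabla W|^2\psi^2\le\gamma_1^2\int_{\rm opaque}\psi^2$.

Let $\varrho(y)$ be the distance to the nearest rare block, which exists by (\ref{lifshitz}) and (\ref{barrier}). Put $\theta=\frac\pi2\min(1,\delta\varrho)$. We apply (\ref{poincare}) to $\psi\cos\theta$ and (\ref{opaque}) to $\psi\sin\theta$, and add the results using (\ref{ims}). Since $\sin\theta=1$ on opaque cells, the terms with $\gamma_1^2$ cancel. After division by $\delta$ what remains is
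\beq
\Big(1-\frac{\pi^2\delta}4\Big)\|\psi\|^2\le\langle\psi_0,\psi\rangle^2\le\left(1+\sqrt{d\,\delta}\,\|\psi\|\right)^2 ,
\eeq
where the last step uses $W=0$ on $D$. Hence $\|\psi\|\le2$, and (\ref{harnack}) gives $\psi_0(y)\le Ce^{-W(y)}$.

A Peierls argument shows that $W$ grows linearly. By the neighborhood of a cell we mean the cell together with all cells touching it. Call a cell {\it screened} if its whole neighborhood is opaque. Consider chains of $\nu=\lceil\delta^{-d-1}\rceil$ distinct cells, each touching the next. There are at most $N3^{d\nu}$ of them. By (b), at most $Ck_0\delta^{-d}\le\nu/4$ cells of a chain fail to be screened because of a nearby rare block. If more than $\nu/4$ fail because of a small $\omega_j$, then at least $\nu/(4\cdot3^d)$ of the at most $3^d\nu$ cells neighboring the chain have $\omega_j<s_0$. The probability that this happens for some chain is at most
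\beq
N\,3^{d\nu}\,2^{3^d\nu}(\rho_+s_0)^{\nu/(4\cdot3^d)}\le Ne^{-\nu}\to0 ,
\eeq
if $s_0$ is small enough. So we may assume that at least half the cells of every chain are screened.

If $|y-y_0|\ge C_2\nu$, with $C_2$ a large constant, the cells met by any path from $D$ to $y$ contain at least $c|y-y_0|/\nu$ disjoint chains. The path spends at least unit length in the neighborhood of each screened cell it meets, and these neighborhoods have bounded overlap. Thus $W(y)\ge c|y-y_0|$. Most of $\psi_0^2$ lies in $D$, so $\max\psi_0\ge c\delta^{d/2}$, and
\beq
\Phi(y)\le C\delta^{-d/2}e^{-c|y-y_0|}\qquad\mbox{for }|y-y_0|\ge C_2\nu .
\eeq
The right side is less than one, so $|y_*-y_0|<C_2\nu$. This proves (\ref{main1}) with $p=(d+1)(\beta+3)+1$.

To find the Planck mass we use a second weight, $\psi=e^{\sqrt{\bar E}\varrho}\psi_0$. By (\ref{forms}) and (\ref{lifshitz}), $\cH[\psi]\le2\bar E\|\psi\|^2$. By (\ref{barrier}) at most a quarter of $\int\psi^2$ lies outside the rare blocks. On those blocks $\psi=\psi_0$, so $\|\psi\|^2\le4/3$. Let $D_*$ be the part of $Q$ within $R_N$ of $y_*$. By (b) at most $k_0$ rare blocks come within $2R_N$ of $y_*$, and therefore
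\beq
\Big(\int_{D_*}\psi_0\Big)^2\le\frac43\int_{D_*}e^{-2\sqrt{\bar E}\varrho}\le Ck_0\ell^d+CR_N^de^{-2\sqrt{\bar E}R_N}\le Cn .
\eeq
Now $\Phi=\|\Phi\|\psi_0$, and $\|\Phi\|^2\le V_w$ because $\Phi\le1$. The integral of $\Phi$ outside $D_*$ is less than one by (\ref{main1}). Hence $V_w\le(CnV_w)^{1/2}+1$, which gives the upper bound in (\ref{main2}).

For the lower bound we use the local maximum principle (\cite{GT}, Theorem 8.17). It states that if $c\le a(y)\le C$ and $-\nabla\cdot(a\nabla F)\le bF+s(y)$ in a ball of radius $2R$, with a constant $0\le b\le CR^{-2}$, then in the concentric ball of radius $R$
\beq
F\le C\left(R^{-d/2}\|F\|+R^2\sup|s|\right),
\label{moser}
\eeq
where the norm and the supremum are taken over the larger ball. The function $F=\Phi/\varphi$ obeys $-\nabla\cdot(\varphi^2\nabla F)\le E_0\varphi^2F\le C\ell^{-2}F$. Taking $R=\ell$ and centering the ball at $y_*$, we find $1\le C\ell^{-d}\|\Phi\|^2\le C\ell^{-d}V_w$. This completes the proof of (\ref{main2}).

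The strength of gravity on each brane now follows from (\ref{potential}). On a brane at distance $x\ge R_N$ from $y_*$, (\ref{harnack}), (\ref{main1}) and (\ref{main2}) give
\beq
c\,n\,e^{\gamma x}\le\frac{M_{pl}^2}{M_\star^{d+2}}\le C\,n\,e^{\Gamma x}.
\eeq
Neighboring branes differ by at most a factor $e^\Gamma$. Every value of $\Phi_i$ between $e^{-\gamma L/4}$ and one is thus realized on some brane, up to a bounded factor. An exponential hierarchy results from placing the SM on one of them, as proposed in \cite{Rothstein}.

It remains to bound the KK contribution. There is no useful mass gap. Two bump functions in different cells at least $L/4$ from $y_*$ show, by the min-max principle, that $m_1^2\le Ce^{-\gamma L/4}$. We must show instead that the light modes couple weakly. For any function $\xi$ let $\cE(\xi)=\int\Phi^2|\nabla\xi|^2$, and let $\bar\xi$ be its mean with weight $\Phi^2$. Setting $\psi=\Phi\xi$ in (\ref{poincare}), and then using (\ref{harnack}) and (\ref{cell}), gives
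\beq
\int\Phi^2(\xi-\bar\xi)^2\le\frac{\cE(\xi)}\delta,\qquad|u_i(\xi)-\bar\xi|\le\frac C{\Phi_i}\sqrt{\frac{\cE(\xi)}\delta}.
\label{coupling}
\eeq
Fix $r\ge\Phi_i^{-1/2}$. Let $\Omega$ be the part of $Q$ within $R_N+(4/\gamma)\ln r$ of $y_*$, with volume $|\Omega|$, and let $V_\Omega=\int_\Omega\Phi$. By (\ref{main1}) and (\ref{main2}), $V_w-V_\Omega\le r^{-2}\le\Phi_i$ and $V_\Omega\ge1$.

Consider first the brane in the cell containing $y_*$, whose profile we call $u_*$. We write $V_\Omega\bar\xi=\int_\Omega\Phi\xi-\int_\Omega\Phi(\xi-\bar\xi)$. The Schwarz inequality and (\ref{coupling}) give
\bea
u_*(\xi)^2&\le&\left[\Big(\frac1{V_\Omega}\int\Phi\xi^2\Big)^{1/2}+C\Big(\frac{|\Omega|\,\cE(\xi)}\delta\Big)^{1/2}\right]^2\nn\\
&\le&\Big(\frac1{V_\Omega}+\frac{C|\Omega|}{\delta r^2}\Big)\Big(\int\Phi\xi^2+r^2\cE(\xi)\Big).
\eea
The supremum over $\xi$ of $u_*(\xi)^2/(\int\Phi\xi^2+r^2\cE(\xi))$ is $\sum_{k\ge0}u_*(\xi_k)^2/(1+m_k^2r^2)$, and the zero mode contributes $1/V_w$ to this sum. Since $e^{-s}\le1/(1+s^2)$ for $s\ge0$,
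\beq
\sum_{k\ge1}u_*(\xi_k)^2e^{-m_kr}\le\frac1{V_\Omega}-\frac1{V_w}+\frac{C|\Omega|}{\delta r^2}\le\frac{C|\Omega|}{\delta r^2}.
\label{top}
\eeq

To move the source to brane $i$, let $\zeta$ solve $-\nabla\cdot(\Phi^2\nabla\zeta)=u_i-u_*$ with $\bar\zeta=0$. Then $u_i(\xi_k)-u_*(\xi_k)=m_k^2\int\Phi\zeta\xi_k$. Since $s^4e^{-s}\le5$ for $s\ge0$,
\beq
\sum_{k\ge1}\big[u_i(\xi_k)-u_*(\xi_k)\big]^2e^{-m_kr}\le\frac5{r^4}\int\Phi\zeta^2 .
\label{shift}
\eeq
From $\cE(\zeta)=u_i(\zeta)-u_*(\zeta)$ and (\ref{coupling}) we get $\cE(\zeta)\le C/(\delta\Phi_i^2)$, and then $\|\Phi\zeta\|\le C/(\delta\Phi_i)$. By the maximum principle $|\zeta|$ is largest in one of the two source cells. There (\ref{harnack}) and (\ref{moser}), applied to $\pm\zeta$ with $R=\sqrt d$, give $\sup|\zeta|\le C/(\delta\Phi_i^2)$. For thin branes we use $|\Phi^2\zeta'|\le1$ in place of (\ref{moser}). Splitting the integral at the boundary of $\Omega$,
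\beq
\int\Phi\zeta^2\le\sup|\zeta|\;|\Omega|^{1/2}\|\Phi\zeta\|+(V_w-V_\Omega)\sup\zeta^2\le\frac{C|\Omega|^{1/2}}{\delta^2\Phi_i^3}.
\label{zeta}
\eeq
Combining (\ref{top}), (\ref{shift}) and (\ref{zeta}) we obtain
\beq
\Delta_i\le\frac{CV_w|\Omega|}{\delta^2}\left[\frac1{r^2}+\frac1{\Phi_i^3r^4}\right].
\eeq
Substituting $r=r_i/\sqrt{\Phi_i}$ gives (\ref{main3}) and completes the proof.

Up to logarithms, (\ref{main3}) says that gravity is four dimensional beyond $\Phi_i^{-1/4}$ lattice spacings. For $\Phi_i\sim10^{-30}$ and a spacing of $10\ {\rm TeV}^{-1}$ this length is about $10^{-10}$ m. We have not evaluated the constants or optimized $p$ and $p'$, so this indicates a scale and is not an experimental bound.

We have found that the mechanism proposed in \cite{Rothstein} operates in a generally covariant theory with the back-reaction included. It needs neither strong disorder nor co-dimension one. The exact solution also changes parts of the original picture. The curvature can be made arbitrarily small but cannot be neglected, since (\ref{main1}) forces $|\nabla\ln\Phi|\ge\gamma$ somewhere. Newton's law is protected by the small couplings of the light modes, and not by a gap. The tuned value of $\Lambda$ tends to $\frac32E_{\rm ord}$, so it is set by the largest allowed tension and not by the average. Finally, the lower bound in (\ref{main2}) shows that the crystal may be exponentially large but not infinite.

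Our results assume an ideally rigid crystal with disorder only in the tensions. For $d=1$ the null energy condition would require $(\ln\Phi)''\le0$, which no nonconstant warp factor on a closed space satisfies \cite{GKL}. Here the stress $\lambda_{ab}$ supplies the violation, and (\ref{quadratic}) shows that this causes no linear instability. We have not shown that stability persists at finite stiffness, where the crystal has phonons, or beyond linear order. These questions, and the microscopic origin of such a crystal, remain open.

\end{document}
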